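\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\rank}{\operatorname{rank}}

\title[Springer fiber components in every Lie type]{Schubert cycle expansions of Springer fiber components in every Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
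Springer asked for the Schubert cycle expansion of an irreducible component of a Springer fiber. We treat every component, for every complex semisimple group. A Schubert cycle of the right dimension occurs exactly when the root coordinates outside its inversion set are algebraically independent on the associated orbital variety. Its coefficient is then given by a rank formula for explicit matrices.

As a consequence, nonvanishing is decidable in randomized polynomial time. The whole expansion is computable in randomized time polynomial in the dimension of the group and the sum of the coefficients. Up to a polynomial, this is the time needed to list the objects of any counting rule. We also show that these coefficients include all Littlewood--Richardson coefficients. We do not obtain a rule in $\#\mathsf P$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb C$. Let $G$ be a simply connected semisimple group with opposite Borel subgroups $B,B^-$, maximal torus $H=B\cap B^-$, Weyl group $W$, and $N\ge1$ positive roots. The nilradicals of $\fb,\fb^-\subset\fg$ are $\fn,\fn^-$, and $g\cdot x$ is the adjoint action. A nilpotent $e\in\fg$ determines the \emph{Springer fiber}
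\[
\B_e\coloneqq\{gB\mid g^{-1}\cdot e\in\fn\}\subset\B\coloneqq G/B.
\]
The class of an irreducible component $C$ of $\B_e$ expands in the \emph{Schubert cycles} $X^w=\overline{BwB/B}$ as
\[
[C]=\sum_{w\in W}h_w[X^w],\qquad h_w\in\mathbb N.
\]
Springer's problem is to determine the $h_w$; see \cite[\S1]{ST26a}. We call $\{w\mid h_w\ne0\}$ the \emph{support} of $C$, and we put $\|C\|=\sum_wh_w$.

We give a formula for the $h_w$ that holds for all $G$ and all $C$, and that can be evaluated in randomized time polynomial in $\dim G$ and $\|C\|$. We begin with what was known.

\begin{enumerate}
\item \textit{Rules in type $A$.} G\"uemes \cite{Gu} treated hook shapes. Spink and Tewari treated the components that are Richardson varieties \cite{ST25} and all two-row components \cite{ST26a}. The latter result proved conjectures of Precup and Sabando-Alvarez \cite{PS}.
\item \textit{Joseph polynomials.} Up to a scalar, $[C]$ corresponds to the multidegree of an orbital variety \cite{Ho,Jo}. Generators for the ideals of orbital varieties are not known in general.
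\item \textit{Richardson varieties.} For Schubert structure constants in type $A$ there are now a sum-of-squares formula \cite{ST26b}, a rank formula \cite{Lam}, and a $\#\mathsf P$ rule \cite{HY}. Springer fiber components are in general not Richardson varieties.
\item \textit{Elimination.} General solvers such as \cite{GLS} can count the points of a generic intersection. Their cost is governed by the degrees of auxiliary varieties, which can be exponential in $N$ even when $\|C\|=1$.
\end{enumerate}

\subsection{The support}
We index components by Weyl group elements, following Steinberg \cite{St76}. For $y\in W$ set
\[
\fn_y=\fn\cap y\cdot\fn,\qquad \fu_y=\fn^-\cap y\cdot\fn,\qquad \mathcal V_y=\overline{B\cdot\fn_y}.
\]
A general $x\in\fn_y$ determines a component $C_x$ of $\B_x$, with orbital variety $\mathcal V_y$. Up to translation $C_x$ depends only on $y$, and every component of every Springer fiber arises in this way (Proposition~\ref{prop:local}). Fix $y$, write $C$ for this component, and let $d=\dim C$. For $x\in\fn_y$ define
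\[
K_x\coloneqq\{Y\in\fu_y\mid [Y,x]\in\fn\}.
\]
Let $\Inv(w)=\{\alpha>0\mid w\alpha<0\}$. Call two elements of $W$ \emph{adjacent} if they cover a common element in Bruhat order.

\begin{thm}[Section~\ref{sec:support}]\label{thm:support}
For $w\in W$ of length $d$, the following are equivalent.
\begin{enumerate}
\item $h_w\neq0$.
\item The root coordinates $x_\alpha$ with $\alpha>0$ and $\alpha\notin\Inv(w)$ are algebraically independent on $\mathcal V_y$.
\item For general $x\in\fn_y$ and $g\in Bw^{-1}B^-$,
\begin{equation}\label{eq:split}
\fg=K_x\oplus(\fb+g\cdot\fb^-).
\end{equation}
\end{enumerate}
Moreover, the support of $C$ is connected under adjacency.
\end{thm}

\subsection{The rank formula}
Let $w$ be in the support, and let
\[
\mathcal P=\fn_y\times Bw^{-1}B^-\times\fn\times\fg,
\]
with points $(x,g,\xi,\eta)$. Let $Y\in K_x$ be the first component of $g\cdot\xi$ in the decomposition \eqref{eq:split}. The equations
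\begin{equation}\label{eq:flow}
\dot x=[x,Y],\qquad \dot g=g\xi-Yg,\qquad\dot\xi=0,\qquad\dot\eta=[\eta,Y]
\end{equation}
define a rational vector field $\delta$ on $\mathcal P$. View the half-sum $\rho$ of the positive roots as a linear form on $\fg$ that kills the root spaces, and set
\[
\varphi(t)=\sum_{m\ge0}\delta^m\big(\rho(\eta)\big)\frac{t^m}{m!}\in\mathbb C(\mathcal P)[[t]].
\]
For $a,b\ge1$ let $\M_{a,b}$ be the $ab\times ab$ matrix whose rows list the first $ab$ coefficients of the series $t^i\varphi(t)^j$, for $0\le i<a$ and $0\le j<b$. Finally, let $h_w^+\le\|C\|$ be the sum of the $h_{w'}$ over all $w'$ equal or adjacent to $w$.

\begin{thm}[Section~\ref{sec:rank}]\label{thm:rank}
There is an integer $D$ with $0\le D\le N^3h_w^+$ such that for all $a,b\geq1$,
\begin{equation}\label{eq:rank}
\rank\M_{a,b}=ab-\max(a-D,0)\max(b-h_w,0).
\end{equation}
In particular, for every integer $R>N^3h_w^+$,
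\begin{equation}\label{eq:count}
h_w=\#\{1\le b\le R\mid\det\M_{R,b}\ne0\}.
\end{equation}
The value $R=2^NN^3N!+1$ is always allowed.
\end{thm}

\subsection{Computing the expansion}
The input below consists of $\fg$ in a Chevalley basis, together with elements of $W$. A randomized algorithm must return the correct answer within the stated time with probability at least $3/4$. The polynomials do not depend on $G$.

\begin{thm}[Section~\ref{sec:algorithm}]\label{thm:main}
There are randomized algorithms which
\begin{enumerate}
\item given $y$ and $w$, decide whether $h_w\ne0$ in time polynomial in $\dim G$;
\item given $y$, list the support in time polynomial in $\dim G$ and the size of the support;
\item given $y$ and $w$, compute $h_w$ in time polynomial in $\dim G$ and $h_w^+$;
\item given $y$, compute the full Schubert cycle expansion of $[C]$ in time polynomial in $\dim G$ and $\|C\|$.
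\end{enumerate}
\end{thm}

A counting rule for $[C]$ has exactly $\|C\|$ objects. So (4) is as fast, up to a polynomial, as listing the objects of any such rule. The next result shows that the size of the answer should be expected to enter the running time.

\begin{thm}[Section~\ref{sec:LR}]\label{thm:LR}
Let $\lambda,\mu,\nu$ be partitions inside a $k\times k$ square. Then the Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ equals $h_w$ for an explicit $w$ and an explicit Springer fiber component of $\mathrm{SL}_n$, where $n=4k(4k+1)$. Hence $h_w$ cannot be computed in randomized time polynomial in $\dim G$ alone, unless every $\#\mathsf P$ function is computable in randomized polynomial time.
\end{thm}

In Section~\ref{sec:further} we apply the same method to the two other expansions in \cite{ST26a}, those of Levi--Richardson varieties into Schubert cycles and into Springer fiber components.

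\begin{rem}
Several ingredients have precedents.
\begin{enumerate}
\item[(a)] Tangent space tests for the nonvanishing of Schubert structure constants are due to Belkale \cite{Be} and Purbhoo \cite{Pu}. Pak and Robichaux \cite{PR} made them into a randomized algorithm. Connectedness of degenerations is used in the same way as here in \cite{KS,Br}.
\item[(b)] Recovering a minimal polynomial from one power series root is a standard device in computer algebra \cite{Ka,GLS}. To use it here we need a smooth general point of $C$ with reduced equations, and a bound on $D$ in terms of Schubert coefficients. These are Proposition~\ref{prop:local} and Lemma~\ref{lem:degree}.
\end{enumerate}
\end{rem}

\subsection{Combinatorial nonnegativity}
Formula \eqref{eq:count} is visibly nonnegative. Like the rule of \cite{Lam}, it rests on the linear algebra of matrices that may be exponentially large. The entries of our matrices involve signs and division, so we fall short of a combinatorial rule of the kind found for two rows in \cite{ST26a}. In particular we leave the following open.

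\begin{question}
Is the function $(G,y,w)\mapsto h_w$ in $\#\mathsf P$?
\end{question}

\section{Preliminaries}

\subsection{Schubert cycles}
Let $\Omega_v=B^-vB/B$. It has codimension $\ell(v)$, and we write $\sigma_v$ for the cohomology class of its closure. By Kleiman's theorem \cite{Kl}, $\sigma_v\cap[C]\neq0$ if and only if $C$ meets a general translate $g\Omega_v$. For $\ell(w)=d$ and general $g$, the intersection $C\cap g\Omega_w$ consists of $h_w$ reduced points.

The base point $B\in\B$ lies in $g\Omega_v$ exactly when $g\in Bv^{-1}B^-$. The tangent space of $g\Omega_v$ at $B$ is then $(\fb+g\cdot\fb^-)/\fb$.

Let $\mathcal L$ be the line bundle of the embedding $\B\subset\PP(V_\rho)$. The Chevalley formula reads
\begin{equation}\label{eq:chev}
c_1(\mathcal L)\cap[X^w]=\sum_{v=ws_\beta\lessdot w}\langle\rho,\beta^\vee\rangle[X^v],\qquad 1\le\langle\rho,\beta^\vee\rangle\le N.
\end{equation}

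\subsection{Springer fibers}
We use the following theorem of Steinberg and Spaltenstein.

\begin{fact}[\cite{St76,Sp}]\label{fact:dim}
Every irreducible component of $\B_e$ has dimension $\frac12(\dim Z_G(e)-\dim H)$.
\end{fact}

\subsection{Zero testing}
An arithmetic circuit over $\mathbb Q$ can be tested for being identically zero in randomized polynomial time \cite{IM,Sc}. By keeping numerators and denominators separately, and repeating each test to reduce its error, one obtains the following.

\begin{fact}\label{fact:pit}
A computation in $\mathbb Q(z_1,\dots,z_m)$ that starts from $1,z_1,\dots,z_m$ and uses $S$ field operations and zero tests can be simulated in randomized time polynomial in $m$ and $S$.
\end{fact}

\section{Reduced equations for Springer fiber components}

The equations $g^{-1}\cdot e\in\fn$ are in general nonreduced along the components of $\B_e$. We show that they become reduced once the flag is confined to a suitable translate of a Schubert cell.

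Let $\mathcal O$ be the nilpotent orbit for which $\fn_y^\circ=\mathcal O\cap\fn_y$ is dense in $\fn_y$. Put $B_y=B\cap yBy^{-1}$ and $U_y=\exp\fu_y$. For $x\in\fn_y^\circ$, let $\Xi_x$ be the connected component of $1$ in the scheme
\[
\widetilde\Xi_x=\{k\in G\mid k^{-1}\cdot x\in\fn_y\},
\]
and let $C_x$ be the closure of $\Xi_xB/B$ in $\B$.

\begin{prop}\label{prop:local}
Let $x\in\fn_y^\circ$.
\begin{enumerate}
\item $C_x$ is an irreducible component of $\B_x$. It is smooth at $B$, and $K_x$ maps isomorphically onto its tangent space in $\fg/\fb$.
\item $\Xi_x$ is irreducible, the map $\Xi_x\to\fn_y^\circ$, $k\mapsto k^{-1}\cdot x$, is surjective, and $C_{k^{-1}\cdot x}=k^{-1}C_x$ for $k\in\Xi_x$.
\item Every component $C$ of a Springer fiber is a translate of some $C_x$. One may take for $y$ the relative position of a general pair of points of $C$.
\end{enumerate}
\end{prop}

\begin{proof}
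Since $\fn_y\subset\overline{\mathcal O}$, the scheme $\mathcal O\cap\fn_y$ is open in $\fn_y$. Thus $\widetilde\Xi_x$ is a $Z_G(x)$-torsor over the smooth irreducible variety $\fn_y^\circ$. It is therefore smooth, and each of its connected components surjects onto the base. Left multiplication by $k^{-1}$ carries $\Xi_x$ to $\Xi_{k^{-1}\cdot x}$. This proves (2).

The map $k\mapsto(kB,kyB)$ identifies $G/B_y$ with the variety of pairs of flags in relative position $y$. It identifies $\widetilde\Xi_x/B_y$ with the set of such pairs in $\B_x\times\B_x$. Since $\dim B_y=\dim H+\dim\fn_y$, Fact~\ref{fact:dim} gives
\[
\dim\Xi_x/B_y=\dim Z_G(x)-\dim H=2\dim\B_x.
\]
So the smooth locally closed subvariety $\Xi_x/B_y$ is open in a product $C_x\times C'$ of two components of $\B_x$. In particular $C_x$ is smooth at $B$.

The scheme-theoretic fiber of the second projection of $\Xi_x/B_y$ over $yB$ is then open in $C_x$. The corresponding fiber of $G/B_y$ is $yBy^{-1}/B_y\cong U_y$. Hence, near $B$, the map $u\mapsto uB$ identifies the scheme $\{u\in U_y\mid u^{-1}\cdot x\in\fn_y\}$ with $C_x$. The tangent space of this scheme at $1$ is $K_x$, because $[\fu_y,x]\subset y\cdot\fn$. This proves (1).

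For (3), let $C\subset\B_e$ and choose $y$ as stated. Consider the triples $(e,F,F')$ with $F,F'\in C$ in relative position $y$. Their $G$-translates form a set of dimension $\dim G\cdot e+2\dim C=2N$. It lies in the irreducible variety $G\times^{B_y}\fn_y$, which also has dimension $2N$. So it is dense, and $G\cdot e=\mathcal O$. Translate one such triple to the form $(x,B,yB)$. A dense open subset of the translate of $C\times C$ then lies in $\widetilde\Xi_x/B_y$ and contains $(B,yB)$. Being connected, it lies in $\Xi_x/B_y$, so the translate of $C$ is $C_x$.
\end{proof}

Part (2) lets us vary $x$ instead of varying a point of $C$. For $v\in W$ define
\[
I_x^v=\{(F,gB^-)\in C_x\times G/B^-\mid F\in g\Omega_v\},
\]
and let $\pi\colon I^v_x\to G/B^-$ be the projection. The variety $I_x^v$ is irreducible, since it is a bundle of Schubert cells over $C_x$.

\begin{lem}\label{lem:general}
Consider a property of triples $(C_x,F,gB^-)$ that is invariant under translation by $G$. Suppose it holds on a dense open subset of $I^v_{x_0}$ for some $x_0\in\fn_y^\circ$. Then it holds for $(C_x,B,gB^-)$, for general $(x,g)\in\fn_y\times Bv^{-1}B^-$.
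\end{lem}

\begin{proof}
The map $\Xi_{x_0}\times Bv^{-1}B^-\to I^v_{x_0}$ given by $(k,g)\mapsto(kB,kgB^-)$ is dominant. Translating by $k^{-1}$, we see that the property holds for $(C_{k^{-1}\cdot x_0},B,gB^-)$ for general $(k,g)$. The map $(k,g)\mapsto(k^{-1}\cdot x_0,g)$ is dominant by Proposition~\ref{prop:local}(2).
\end{proof}

\begin{eg}\label{eg:22}
Take $G=\mathrm{SL}_4$ and $y=3142$. Then $x=x_{12}E_{12}+x_{14}E_{14}+x_{34}E_{34}$ has Jordan type $(2,2)$. For $Y=aE_{31}+bE_{32}+cE_{42}\in\fu_y$ we find
\[
[Y,x]\equiv(ax_{12}-cx_{34})E_{32}\pmod{\fn}.
\]
So $K_x$ is the plane $ax_{12}=cx_{34}$, and $d=2$.
\end{eg}

\section{Orbital varieties and the Schubert support}\label{sec:support}

We first test Schubert conditions of every codimension.

\begin{prop}\label{prop:test}
For $v\in W$ we have $\sigma_v\cap[C]\ne0$ if and only if $\fg=K_x+\fb+g\cdot\fb^-$ for general $(x,g)\in\fn_y\times Bv^{-1}B^-$.
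\end{prop}

\begin{proof}
The class is nonzero if and only if $\pi\colon I_x^v\to G/B^-$ is dominant. In characteristic zero this means that $\pi$ is a submersion at some smooth point, or equivalently at a general point. Let $F$ be a smooth point of $C_x$. Then $\pi$ is a submersion at $(F,gB^-)$ exactly when $C_x$ and $g\Omega_v$ are transverse at $F$. Now apply Lemma~\ref{lem:general} and Proposition~\ref{prop:local}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
We have $\dim K_x=d$, and $\fb+g\cdot\fb^-$ has codimension $\ell(w)=d$. So (1) and (3) are equivalent by Proposition~\ref{prop:test}.

Identify $(\fg/\fb)^*$ with $\fn$ by the Killing form. The condition $[Y,x]\in\fn$ says that $Y$ is orthogonal to $[\fb,x]$, and the annihilator of $\fu_y$ in $\fn$ is $\fn_y$. So the annihilator of $K_x$ is $\fn_y+[\fb,x]$. Let $\fn(w)$ be the sum of the root spaces for $\Inv(w)$. If $g\in bw^{-1}B^-$ with $b\in B$, then the annihilator of $\fb+g\cdot\fb^-$ is $b\cdot\fn(w)$. Thus \eqref{eq:split} is equivalent to
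\[
\fn=b^{-1}\cdot(\fn_y+[\fb,x])\oplus\fn(w).
\]
By generic smoothness, the first summand is the tangent space of $\mathcal V_y$ at its general point $b^{-1}\cdot x$. It has dimension $N-d$. So (3) says that the projection $\mathcal V_y\to\fn/\fn(w)$ is dominant, which is (2).

For connectedness we may assume $d\ge1$. By Borel's fixed point theorem in the Hilbert scheme, there is a flat family over a smooth curve whose general fibers are translates of $C$ and whose special fiber $C_0$ is $B$-stable. As a set, $C_0$ is the union of the $X^w$ with $h_w\ne0$.

Suppose the support splits into two nonempty parts with no adjacency between them. Then $C_0=Z_1\cup Z_2$, where each $Z_i$ has pure dimension $d$ and $\dim Z_1\cap Z_2\le d-2$. Cut the family by a general linear subspace of codimension $d-1$ in $\PP(V_\rho)$. The special fiber becomes a disconnected curve. The general fiber becomes an irreducible curve, by Bertini's theorem. Every component of the new total space has dimension at least $2$, so it dominates the base. This contradicts Zariski's connectedness theorem.
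\end{proof}

\begin{eg}
In Example~\ref{eg:22}, the variety $\mathcal V_y\subset\fn$ is given by $x_{23}=0$ and $x_{12}x_{24}+x_{13}x_{34}=0$. By Theorem~\ref{thm:support}, $\Inv(w)$ must contain $23$. The two such inversion sets of size two are $\{13,23\}$ and $\{23,24\}$, and both have algebraically independent complements. So the support is $\{2314,1423\}$, in agreement with \cite[\S6]{ST26a}.
\end{eg}

\section{The rank formula for the coefficients}\label{sec:rank}

Fix $w$ in the support and write $h=h_w$. We move the Schubert cell along the path $g\exp(t\xi)\Omega_w$. Its $h$ intersection points with $C_x$ sweep out an irreducible curve, and the flow \eqref{eq:flow} follows one of these points.

Let $O\subset G/B^-$ be the largest open set over which $\pi\colon I_x^w\to G/B^-$ is finite and \'etale. The degree of this cover is $h$. By Lemma~\ref{lem:general}, $gB^-\in O$ for general $(x,g)$. Fix such a pair, and for $\xi\in\fn$ set
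\[
\Gamma=\{(t,F)\in\mathbb C\times C_x\mid g\exp(t\xi)B^-\in O,\ F\in g\exp(t\xi)\Omega_w\}.
\]
This is a smooth curve through $(0,B)$, on which the function $t$ has degree $h$.

\begin{lem}\label{lem:irr}
For general $\xi$, the curve $\Gamma$ is irreducible.
\end{lem}

\begin{proof}
The map $\xi\mapsto g\exp(\xi)B^-$ is an open embedding of $\fn$ in $G/B^-$. So $\pi$ restricts to an irreducible \'etale cover of an open neighborhood of $0$ in $\fn$. Pull this cover back to the blow-up of $0$. We obtain an irreducible variety with a smooth map to $\PP(\fn)$, whose fiber over $[\xi]$ is $\Gamma$. The point $(0,B)$ gives a section. The generic fiber is therefore smooth and connected with a rational point, so it is geometrically irreducible.
\end{proof}

Let $U^-=\exp\fn^-$. For $\eta\in\fg$ define a function on the big cell $U^-B/B$ by
\[
f_\eta(uB)=\rho(u^{-1}\cdot\eta),\qquad u\in U^-.
\]
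Let $v_\rho\in V_\rho$ be a highest weight vector, and let $v_\rho^*$ be the linear form extracting its coefficient. Since $v_\rho^*$ is $U^-$-invariant,
\begin{equation}\label{eq:ratio}
f_\eta(uB)=\frac{v_\rho^*(\eta uv_\rho)}{v_\rho^*(uv_\rho)}.
\end{equation}
So $f_\eta$ is a ratio of two sections of $\mathcal L$.

The stabilizer of $\rho$ in $G$ is $H$, so the functions $f_\eta$ separate the points of the big cell. By Lemma~\ref{lem:irr}, all but finitely many points of $\Gamma$ lie over that cell. Hence, for general $\eta$, the functions $t$ and $f=f_\eta$ generate the function field of $\Gamma$. Let $P(t,f)=0$ be their irreducible relation. Then $\deg_fP=h$. The number $D\coloneqq\deg_tP$ is the degree of $f$ on $\Gamma$, or $0$ if $f$ is constant.

\begin{lem}\label{lem:degree}
We have $D\le N^3h_w^+$.
\end{lem}

\begin{proof}
Let $\mathcal X\subset\PP^1\times\B$ be the closure of $\{(t,F)\mid F\in g\exp(t\xi)\Omega_w\}$. The closure $\overline\Gamma$ is a component of $\mathcal X\cap(\PP^1\times C_x)$ of the expected dimension. The tangent bundle of $\PP^1\times\B$ is globally generated, so the intersection product is $[\overline\Gamma]$ plus a nonnegative cycle \cite[\S12.2]{Fu}. Write $c_1(\mathcal L)\cap[C]=\sum_vc_v[X^v]$, a sum over elements of length $d-1$. By \eqref{eq:ratio},
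\[
D\le\deg\mathcal L|_{\overline\Gamma}\le\sum_vc_vm_v,\qquad\text{where } m_v=[\mathcal X]\cdot[\PP^1\times X^v].
\]

By Kleiman's theorem, for general $k\in G$ the number $m_v$ counts the pairs $(t,F)$ with $t\in\mathbb C$ and $F\in kX^v\cap g\exp(t\xi)\overline{\Omega}_w$. For general $k$, the element $k^{-1}g\exp(t\xi)$ lies in $BB^-$ for all but finitely many $t$. For each remaining $t$ it lies in $BsB^-$ for a simple reflection $s$.

In the first case the intersection is a translate of $X^v\cap\overline\Omega_w$, which is empty. In the second it is a translate of $X^v\cap s\overline\Omega_w$. This finite set is $H$-stable, so it consists of points $zB$ with $z\le v$ and $sz\ge w$. Comparing lengths gives $z=v=sw$.

Thus $m_v=0$ unless $v=sw$ for a simple reflection $s$. Moreover $m_{sw}$ is at most the number of $t$ with $k^{-1}g\exp(t\xi)\in BsB^-$. These values of $t$ are zeros of a nonzero matrix coefficient of $\exp(t\xi)$ in a fundamental representation $V_\omega$, and distinct $s$ give distinct $\omega$. Such a coefficient is a polynomial in $t$ of degree at most $\langle\omega,2\rho^\vee\rangle$. Hence
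\[
\sum_vm_v\le\langle\rho,2\rho^\vee\rangle=\sum_{\beta>0}\langle\rho,\beta^\vee\rangle\le N^2.
\]
Finally, \eqref{eq:chev} gives $c_v\le Nh_w^+$ for every $v\lessdot w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The field $\delta$ is tangent to $\mathcal P$. Indeed $[x,Y]\in\fn_y$, and $\dot gg^{-1}=g\cdot\xi-Y$ lies in $\fb+g\cdot\fb^-$.

Choose $p=(x,g,\xi,\eta)\in\mathcal P$ at which $\delta$ is regular, the preceding discussion applies, and every $\M_{a,b}$ has its generic rank. This is possible because $\mathbb C$ is uncountable. Let $p(t)$ be the integral curve of $\delta$ through $p$, for small $t$. Let $u(t)\in U_y$ solve $u^{-1}\dot u=Y(p(t))$ with $u(0)=1$. Then \eqref{eq:flow} integrates to
\[
x(t)=u(t)^{-1}\cdot x,\qquad g(t)=u(t)^{-1}g\exp(t\xi),\qquad\eta(t)=u(t)^{-1}\cdot\eta.
\]
Since $x(t)\in\fn_y$, we have $u(t)B\in C_x$. Since $g(t)\in Bw^{-1}B^-$, we have $u(t)B\in g\exp(t\xi)\Omega_w$. So $(t,u(t)B)$ is the branch of $\Gamma$ through $(0,B)$. The series $\varphi(t)$, evaluated at $p$, is the Taylor series of $\rho(\eta(t))=f(u(t)B)$.

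Let $r$ be the dimension of the span of the functions $t^if^j$ on this branch, for $i<a$ and $j<b$. As $\Gamma$ is irreducible, the relations among them are the products $PQ$ with $\deg_tQ<a-D$ and $\deg_fQ<b-h$. Hence $r$ is the right side of \eqref{eq:rank}, and $\rank\M_{a,b}(p)\le r$.

Conversely, $r$ linearly independent analytic functions have a Wronskian that is not identically zero. So for a general small $t_1$, the first $ab$ Taylor coefficients of our functions at $t_1$ form a matrix of rank $r$. The functions $(t-t_1)^if^j$ span the same space, and their Taylor matrix at $t_1$ is $\M_{a,b}(p(t_1))$. The generic rank of $\M_{a,b}$ is therefore at least $r$. This proves \eqref{eq:rank}. Together with Lemma~\ref{lem:degree} it gives \eqref{eq:count}.

For the last claim, note that $\B_x$ is the zero set of a vector field on $\B$. The bundle $T^*\B\otimes\mathcal L^2\cong\bigwedge^{N-1}T\B$ is globally generated. So, as a set, $\B_x$ is a linear section of $\B$ in the embedding by $\mathcal L^2$. Since $\dim V_{m\rho}=(m+1)^N$, the degree of $\B$ in this embedding is $2^NN!$. B\'ezout's inequality gives $\|C\|\le\deg C\le2^NN!$.
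\end{proof}

\section{Computing the Schubert cycle expansion}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the coordinates of $x,\xi,\eta$ to be indeterminates. Write a generic element of $Bv^{-1}B^-$ as a product of root subgroup elements and torus elements with indeterminate parameters, together with a representative of $v^{-1}$. We only use its matrix in the adjoint representation. By Fact~\ref{fact:pit} it suffices to count operations in the resulting rational function field $\mathbb K$.

(1) Gaussian elimination computes $K_x$ and $d=\dim K_x$. It also performs the test of Proposition~\ref{prop:test} for any given $v$.

(2) Suppose that $\sigma_v\cap[C]\ne0$ and $\ell(v)<d$. This class is effective and $\mathcal L$ is ample, so $c_1(\mathcal L)\sigma_v\cap[C]\ne0$. By the Chevalley formula, some $v'$ covering $v$ also passes the test. Starting from $v=1$, we therefore reach an element of the support after at most $dN$ tests. Each element of $W$ is adjacent to at most $N^2$ others, and the support is connected by Theorem~\ref{thm:support}. A breadth-first search lists it.

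(3) By (1) we may assume $h_w\ne0$. The element $Y$ is determined by the linear system
\[
[Y,x]\in\fn,\qquad Y+g\cdot Z-g\cdot\xi\in\fb
\]
in the unknowns $Y\in\fu_y$ and $Z\in\fb^-$. Choose a nonsingular submatrix of maximal size in its coefficient matrix. Inverting this submatrix gives a rational formula for $Y$. The submatrix stays invertible when $x,g$ are replaced by power series with constant terms $x,g$.

If the solution of \eqref{eq:flow} is known modulo $t^m$, we thus obtain $Y$ modulo $t^m$. Integrating gives the solution modulo $t^{m+1}$. So the first $m$ coefficients of $\varphi$ cost a number of operations in $\mathbb K$ that is polynomial in $m$ and $\dim G$.

Now test $\M_{a,a}$ for $a=1,2,\dots$ until it is singular. By \eqref{eq:rank} this first happens at
\[
a=\max(D,h_w)+1\le N^3h_w^++1.
\]
For this $a$, the coefficient $h_w$ is the number of $b\le a$ for which $\M_{a,b}$ is nonsingular. The algorithm does not need to know $h_w^+$ in advance.

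(4) Apply (3) to each element listed by (2). The support has at most $\|C\|$ elements, and $h_w^+\le\|C\|$.
\end{proof}

\section{Littlewood--Richardson coefficients in Springer fibers}\label{sec:LR}

For a partition $\kappa$ put $d(\kappa)=\sum_i(i-1)\kappa_i$. This is the dimension of the Springer fiber of Jordan type $\kappa$. It is also the dimension of the variety of complete flags that refine the filtration by kernels of powers of a nilpotent of that type.

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
Let $e$ have Jordan type $\tau$, where $\tau_i=2(4k+1-i)$ for $1\le i\le4k$. Write $\mathbb C^n=V_1\oplus V_2$, where $V_1$ is the sum of the first $2k$ blocks and $V_2$ is the sum of the rest. The space $Q_j=V_j\cap\ker e$ has one basis vector for each block of $V_j$, ordered from the longest block to the shortest. A shorter block embeds in a longer one. Hence every upper triangular automorphism of $Q_j$ extends to an automorphism of $V_j$ commuting with $e$.

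Let $A_1\subset Q_1$ and $A_2\subset Q_2$ range over the Schubert cells of $k$-planes indexed by $\lambda$ and $\mu$, of dimensions $|\lambda|$ and $|\mu|$. Let $S_1\subset[1,2k]$ and $S_2\subset[2k+1,4k]$ be their pivot sets. Put
\[
F=(V_1\cap e^{-1}A_1)\oplus A_2,\qquad\dim F=4k.
\]
The centralizer of $e$ carries $F$ to the subspace obtained from coordinate planes $A_1,A_2$. That subspace meets the $i$th block in dimension $\kappa'_i$, where
\[
\kappa'_i=\begin{cases}2&i\in S_1,\\1&i\in([1,2k]\setminus S_1)\cup S_2,\\0&\text{otherwise.}\end{cases}
\]
So $e$ has type $\kappa=(2^k,1^{2k})$ on $F$. On $\mathbb C^n/F$ it has type $\tau-\kappa'$, which is weakly decreasing. We compute
\begin{equation}\label{eq:dimcount}
d(\tau)-d(\kappa)-d(\tau-\kappa')=\sum_i(i-1)(\kappa_i'-\kappa_i)=|\lambda|+|\mu|.
\end{equation}

Consider the partial flags
\[
0\subset F\cap\ker e\subset F\subset e^{-1}F\subset e^{-2}F\subset\dots\subset\mathbb C^n.
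\]
They all lie in one partial flag variety $G/P_J$. Let $\overline C$ be the closure of the set of these flags, and let $C\subset\B$ be its preimage. The operator $e$ maps each subspace into the preceding one, so $C\subset\B_e$. The variety $C$ is irreducible, and it has dimension $d(\tau)$ by \eqref{eq:dimcount}. It is therefore a component of $\B_e$.

The variety $\overline C$ maps birationally onto the closure $Z$ of the set of all $F$ in $\mathrm{Gr}(4k,n)$. Let $w_\nu$ be the Grassmannian permutation of $\nu$, and let $w_J$ be the longest element of $W_J$. Pullback to $\B$ shows that $h_{w_\nu w_J}$ is the coefficient of $w_\nu$ in $[\overline C]$. Pushforward to the Grassmannian shows that this is the coefficient of $\nu$ in $[Z]$.

Now $Z$ is the product of the two Schubert varieties $X_\lambda\times X_\mu$. On it, the tautological bundle is an extension of $A_1\oplus A_2$ by the trivial bundle $Q_1$. The coproduct formula for Schur functions gives
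\[
h_{w_\nu w_J}=\int_{X_\lambda\times X_\mu}s_\nu(A_1^*\oplus A_2^*)=c_{\lambda\mu}^\nu.
\]

We have parametrized $C$ explicitly. By Proposition~\ref{prop:local}(3) and Fact~\ref{fact:pit}, an element $y$ indexing $C$ can be found in randomized polynomial time. Finally, computing Littlewood--Richardson coefficients with unary input is $\#\mathsf P$-complete under Turing reductions. This is a theorem of Liu--Meng and of Panova; see \cite[\S1.1]{HY}.
\end{proof}

\section{Further varieties}\label{sec:further}

The same arguments apply to any subvariety with an explicit parametrization.

\begin{prop}\label{prop:param}
Let $\psi\colon\mathbb A^m\dashrightarrow U^-$ be a rational map whose adjoint matrix is given by an arithmetic circuit over $\mathbb Q$. Let $C$ be the closure of its image in $\B$. Then the Schubert cycle expansion of $[C]$ can be computed in randomized time polynomial in $\dim G$, the size of the circuit, and $\|C\|$.
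\end{prop}

\begin{proof}
Replace $\fn_y$ by $\mathbb A^m$. Put $C_x=\psi(x)^{-1}C$, and let $K_x\subset\fn^-$ be the image of $\psi(x)^{-1}d\psi_x$. For general $x$ this is the tangent space of $C_x$ at $B$. Lemma~\ref{lem:general} holds because $\psi$ dominates $C$.

In \eqref{eq:flow}, let $\dot x$ be the image of $Y$ under a rational right inverse of $\psi(x)^{-1}d\psi_x$. Then $u(t)=\psi(x)^{-1}\psi(x(t))$, so again $u(t)B\in C_x$. The proofs of Proposition~\ref{prop:test}, of connectedness, of \eqref{eq:rank} with its bound on $D$, and of Theorem~\ref{thm:main} now apply without change.
\end{proof}

For example, let $L\supset H$ be a Levi subgroup, and take for $\psi$ the exponential map on $\mathfrak l\cap\fn^-$. Then $C=LB/B$. In type $A$ these are, up to translation, the Levi--Richardson varieties of \cite{ST26a}, whose degree polynomials are the Specht polynomials.

\begin{cor}
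Let $\lambda$ be a partition of $n$, and let $\mathcal R$ be a $\lambda^\top$-Levi Richardson variety. Its Schubert cycle expansion can be computed in randomized time polynomial in $n$ and $\|\mathcal R\|$. Its expansion into Springer fiber components can be computed in randomized time polynomial in $n$, $\|\mathcal R\|$ and the number of standard tableaux of shape $\lambda$.
\end{cor}

\begin{proof}
The first claim is Proposition~\ref{prop:param}. By \cite[\S3.1]{ST26a}, $[\mathcal R]$ is a nonnegative integer combination of the linearly independent classes of the components of Jordan type $\lambda$. So every component $C$ that occurs has $\|C\|\le\|\mathcal R\|$.

The components are indexed by the involutions $y$ of Robinson--Schensted shape $\lambda$ \cite{St88}. For each such $y$, run the algorithm of Theorem~\ref{thm:main}(4) for the time allowed by this bound, with the error reduced by repetition. Discard the runs that do not finish, and solve for $[\mathcal R]$ as a linear combination of the remaining classes.
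\end{proof}

\end{document}
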